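# The Beckner–Onofri inequality on the CR sphere as a sum of squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of the sharp Beckner–Onofri inequality of Branson, Fontana and Morpurgo on the CR sphere. The proof includes the equality cases and conformal invariance, and holds in every dimension on the full energy space. Expanding an exponential writes the deficit as an explicit sum of squares, and the extremals are read off from that sum. No minimizer is constructed, and no Sobolev, Adams or Hardy–Littlewood–Sobolev inequality is used.

## 1. The theorem

Let $n\ge1$, $N=n+1$ and $Q=2N$. Let $B$ be the unit ball of $\mathbb C^N$, let $S=\partial B$, and write $z\cdot w=\sum z_iw_i$. All integrals are taken with respect to the rotation-invariant probability measure on $S$.

The space $\mathbb R\mathcal P$ of real CR-pluriharmonic functions consists of the real functions in the $L^2$-closed span of the monomials $\zeta^\alpha$ and $\bar\zeta^\alpha$, $\alpha\in\mathbb N_0^N$. The operator $\mathcal A_Q'$ multiplies both $\zeta^\alpha$ and $\bar\zeta^\alpha$ by $\lambda_{|\alpha|}$, where
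$$\lambda_j=j(j+1)\cdots(j+n).$$
In the sense of quadratic forms, put
$$E(F)=\frac1{2\,N!}\int F\,\mathcal A_Q'F,\qquad X=\{F\in\mathbb R\mathcal P:\ E(F)<\infty\}.$$
This is the space $W^{Q/2,2}\cap\mathbb R\mathcal P$ of [BFM]. Indeed, the squared $W^{Q/2,2}$ norm gives degree $j$ the weight $\big(\frac n2(j+\frac n2)\big)^N$, which is comparable to $1+\lambda_j$.

The conformal maps $\tau$ of $S$ are the restrictions of the holomorphic automorphisms of $B$, that is, the maps induced by $SU(N,1)$. We write $|J_\tau|$ for the Jacobian of $\tau$ on $S$.

**Theorem** (Branson–Fontana–Morpurgo [BFM, Theorem 3.1]). *For $F\in X$, let*
$$\mathcal J[F]=E(F)+\int F-\log\int e^F .$$

*(a) $\mathcal J[F]\ge0$.*

*(b) $\mathcal J[F]=0$ if and only if $F=\log|J_\tau|+C$ for a conformal map $\tau$ and a real constant $C$.*

*(c) For every conformal $\tau$, the function $F^\tau=F\circ\tau+\log|J_\tau|$ belongs to $X$, and $\mathcal J[F^\tau]=\mathcal J[F]$.*

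The constant in (b) is left implicit in [BFM]. It vanishes under the normalization $\int e^F=1$.

We use only two textbook facts about the ball [Ru, §§1.4, 2.2, 3.3]. First, the monomials $\zeta^\alpha$ are orthogonal, and
$$\int|\zeta^\alpha|^2=\frac1{d_\alpha},\qquad d_\alpha=\frac{(|\alpha|+n)!}{n!\,\alpha!}.\tag{1}$$
This follows by integrating $z^\alpha\bar z^\beta e^{-|z|^2}$ over $\mathbb C^N$ in polar coordinates.

Second, if $\tau$ is conformal and $a=\tau^{-1}(0)$, then for $z,w\in\overline B$ and $\zeta\in S$,
$$1-\tau z\cdot\overline{\tau w}=\frac{(1-|a|^2)(1-z\cdot\bar w)}{(1-z\cdot\bar a)(1-a\cdot\bar w)},\qquad |J_\tau(\zeta)|=\left(\frac{1-|a|^2}{|1-\zeta\cdot\bar a|^2}\right)^N.\tag{2}$$
Every $a\in B$ occurs in this way.

## 2. Earlier proofs, and what is new

The proofs of the theorem that I know of are all variational.

* **Branson, Fontana and Morpurgo** [BFM] first prove sharp Adams inequalities and an Aubin-type inequality, the latter through commutator estimates. They construct a minimizer using a topological centering lemma and Ekeland's principle. They identify it by a Hersch-type eigenvalue estimate.

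* **Frank and Lieb** [FL] prove the sharp Hardy–Littlewood–Sobolev inequality on the Heisenberg group. Part (a) follows by an endpoint limit; see also [Xi]. **Hang and Wang** [HW] simplified their proof. This route needs the existence of optimizers, a second variation argument and the eigenvalues of the kernels. The limit does not by itself give (b).

* **Chen and Lu** [CL] and **Li and Sun** [LS] recently proved sharp improvements under moment constraints, which imply (a) and (b) after conformal centering. They construct subcritical minimizers by compactness and classify them using Hardy space identities. Both papers quote the theorem itself from [BFM].

The method used here comes from complex analysis. For $N=1$, part (a) is the first Lebedev–Milin inequality [LM], [Du, Ch. 5]. Building on ideas of Milin and Aronszajn [Ar], Burbea proved sharp inequalities of the form
$$\|e^f\|^2_{\exp k}\le\exp\|f\|_k^2$$
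for reproducing kernels $k$ [Bu1, Bu2]. He developed sharp kernel inequalities in several variables, including the ball, in [Bu3].

The coefficient inequality implied by (7) below has this form, with $k=-N\log(1-z\cdot\bar w)$. I claim no priority for it as a statement about holomorphic functions, nor for the idea of applying Cauchy–Schwarz to Taylor coefficients. These should be credited to Lebedev, Milin and Burbea. None of their results is assumed below.

The contribution of this note is the following proof of the CR theorem.

1. The weights of $\mathcal A_Q'$ are identified with the Taylor coefficients of the logarithm of the Szegő kernel. This makes the theorem an inequality of Lebedev–Milin type and removes the variational argument entirely. I have not found this reduction in the literature.

2. Parts (a) and (b) then follow from one finite identity for each Taylor coefficient. This also shortens the usual arguments for Lebedev–Milin inequalities. It needs neither a recursion and an induction, nor a theorem on products of kernels that is then iterated and summed.

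3. Part (c) is checked directly on sums of logarithmic kernels, without intertwining operators. It is not used for (a) or (b).

The Adams inequalities of [BFM, §2] are neither used nor reproved.

## 3. Proof of (a) and (b)

**Step 1. Coordinates.** For $\alpha\ne0$ let $c_\alpha=N(|\alpha|-1)!/\alpha!$. With $s=x_1+\dots+x_N$, the multinomial theorem gives
$$\sum_{\alpha\neq0}c_\alpha x^\alpha=-N\log(1-s),\qquad \sum_\alpha d_\alpha x^\alpha=(1-s)^{-N}.\tag{3}$$
Both series converge absolutely when $\sum|x_i|<1$, and the second is the exponential of the first.

Every $F\in\mathbb R\mathcal P$ has a unique orthogonal expansion
$$F=\int F+f+\bar f,\qquad f=\sum_{\alpha\ne0}c_\alpha u_\alpha\zeta^\alpha .$$
We call the complex numbers $u_\alpha$ the coordinates of $F$. Since
$$\frac{\lambda_{|\alpha|}}{N!}=\frac{(|\alpha|+n)!}{N!\,(|\alpha|-1)!}=\frac{d_\alpha}{c_\alpha},$$
formula (1) gives
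$$E(F)=\sum_{\alpha\ne0}c_\alpha|u_\alpha|^2.\tag{4}$$

Now let $F\in X$. Adding a constant does not change $\mathcal J$, so assume $\int F=0$. By (3), (4) and $2|u_\alpha z^\alpha|\le|u_\alpha|^2+|z^\alpha|^2$, the series $f(z)$ converges absolutely for $z\in B$. Write
$$e^{f(z)}=\sum_\gamma b_\gamma z^\gamma .$$

**Step 2. One expansion, used three times.** Let $P_\gamma$ be the finite set of ordered lists $p=(\alpha_1,\dots,\alpha_m)$ of nonzero multi-indices with sum $\gamma$. The set $P_0$ contains only the empty list. For such a list and any family of numbers $(v_\alpha)$, put
$$\mu_p=\frac{c_{\alpha_1}\cdots c_{\alpha_m}}{m!}>0,\qquad v_p=v_{\alpha_1}\cdots v_{\alpha_m}.$$
If $\sum c_\alpha|v_\alpha|<\infty$, multiplying out the exponential series gives
$$\exp\Big(\sum_{\alpha\ne0} c_\alpha v_\alpha\Big)=\sum_\gamma\sum_{p\in P_\gamma}\mu_pv_p .$$
Take in turn $v_\alpha=x^\alpha$, $v_\alpha=u_\alpha z^\alpha$ and $v_\alpha=|u_\alpha|^2$. Comparing coefficients in the first two cases, and using (3) and (4), we get
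$$\sum_{p\in P_\gamma}\mu_p=d_\gamma,\qquad \sum_{p\in P_\gamma}\mu_pu_p=b_\gamma,\qquad \sum_\gamma\sum_{p\in P_\gamma}\mu_p|u_p|^2=e^{E(F)}.\tag{5}$$

The first two identities say that $b_\gamma/d_\gamma$ is the weighted mean of the numbers $u_p$, $p\in P_\gamma$. Hence
$$\sum_{p\in P_\gamma}\mu_p|u_p|^2=\frac{|b_\gamma|^2}{d_\gamma}+\sum_{p\in P_\gamma}\mu_p\Big|u_p-\frac{b_\gamma}{d_\gamma}\Big|^2.\tag{6}$$
Summing over $\gamma$ gives
$$e^{E(F)}=\sum_\gamma\frac{|b_\gamma|^2}{d_\gamma}+\sum_\gamma\sum_{p\in P_\gamma}\mu_p\Big|u_p-\frac{b_\gamma}{d_\gamma}\Big|^2.\tag{7}$$

**Step 3. The inequality.** By (1) and (7), the series $g=\sum b_\gamma\zeta^\gamma$ converges in $L^2(S)$, and $\int|g|^2$ is the first sum in (7). As $r\uparrow1$, Parseval's identity gives $f(r\zeta)\to f(\zeta)$ and $e^{f(r\zeta)}\to g(\zeta)$ in $L^2$. Both limits hold almost everywhere along a sequence of radii. Thus $g=e^f$ and $|g|^2=e^F$ almost everywhere, and (7) becomes
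$$\boxed{\ e^{E(F)}-\int e^F=\sum_\gamma\sum_{p\in P_\gamma}\mu_p\Big|u_p-\frac{b_\gamma}{d_\gamma}\Big|^2\ }\tag{8}$$
The right side is nonnegative, which proves (a).

**Step 4. Equality.** By (8), $\mathcal J[F]=0$ if and only if $p\mapsto u_p$ is constant on every $P_\gamma$.

Suppose this holds. Define $a\in\mathbb C^N$ by $\bar a_i=u_{e_i}$, where $e_1,\dots,e_N$ are the unit multi-indices. Compare the one-term list $(\gamma)$ with a list in $P_\gamma$ made up of unit multi-indices. This gives
$$u_\gamma=\bar a^{\gamma}\qquad\text{for all }\gamma\ne0 .$$
Conversely, coordinates of this form satisfy $u_p=\bar a^\gamma$ for all $p\in P_\gamma$.

For these coordinates, (4) reads $E(F)=N\sum_{j\ge1}|a|^{2j}/j$, which is finite exactly when $|a|<1$. In that case (3) gives $f(z)=-N\log(1-z\cdot\bar a)$. The extremals of mean zero are therefore exactly the functions
$$L_a(\zeta)=-2N\log|1-\zeta\cdot\bar a|,\qquad a\in B .$$
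By (2), these are the functions $\log|J_\tau|$ up to additive constants. This proves (b). ∎

## 4. Proof of (c)

A change of variables gives $\int e^{F^\tau}=\int e^F$. It remains to show that $F^\tau\in X$ and that
$$\Phi[F]=E(F)+\int F$$
is invariant.

Give $X$ the real Hilbert norm $\big((\int F)^2+E(F)\big)^{1/2}$. It controls the $L^2$ norm, because $\lambda_j\ge N!$ for $j\geq1$. Let $E(\cdot,\cdot)$ be the real bilinear form associated with (4), and put $L(z,w)=-2N\log|1-z\cdot\bar w|$. For $w\in B$, the function $L_w=L(\cdot,w)$ has mean zero and coordinates $\bar w^\alpha$. Hence
$$E(F,L_w)=\operatorname{Re}f(w),\qquad E(L_z,L_w)=\tfrac12L(z,w)\qquad(z,w\in B).\tag{9}$$

If $F$ is orthogonal to the constants and to every $L_w$, then $\operatorname{Re}f=0$ in $B$. Since $f(0)=0$, this forces $F=0$. So the finite sums
$$F=C+\sum_it_iL_{w_i},\qquad C,t_i\in\mathbb R,\quad w_i\in B,\tag{10}$$
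are dense in $X$. Because $L_0=0$, we can always arrange that $\sum t_i=1$. For such a sum, (9) gives
$$\Phi[F]=C+\tfrac12\sum_{i,j}t_it_jL(w_i,w_j).\tag{11}$$

Let $a=\tau^{-1}(0)$ and $\ell(z)=N\log\big((1-|a|^2)/|1-z\cdot\bar a|^2\big)$. By (2), we have $\ell=\log|J_\tau|$ on $S$ and
$$L(\tau z,\tau w)=L(z,w)-\ell(z)-\ell(w).$$
Write $w_i=\tau z_i$. Using $\sum t_i=1$, we find
$$F^\tau=C-\sum_it_i\ell(z_i)+\sum_it_iL_{z_i}.$$
This again has the form (10), so by (11),
$$\Phi[F^\tau]=C+\tfrac12\sum_{i,j}t_it_j\big(L(z_i,z_j)-\ell(z_i)-\ell(z_j)\big)=\Phi[F].$$

For general $F\in X$, choose $F_k$ of the form (10) with $F_k\to F$ in $X$. Since $\tau$ is a diffeomorphism of $S$, we have $F_k^\tau\to F^\tau$ in $L^2$. Thus $F^\tau\in\mathbb R\mathcal P$, and Fatou's lemma applied to (4) gives
$$\Phi[F^\tau]\le\liminf_k\Phi[F_k^\tau]=\Phi[F].$$
In particular $F^\tau\in X$. By the chain rule $(F^\tau)^{\tau^{-1}}=F$, so the same argument applied to $\tau^{-1}$ gives the reverse inequality. ∎

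This completes the proof of the theorem.

## 5. The logarithmic Hardy–Littlewood–Sobolev inequality

For completeness we deduce the dual statement [BFM, Theorem 4.1]. The duality argument is standard; see [Be], [CaL] and [BFM, §4].

**Corollary.** *Let $G\ge0$ satisfy $\int G=1$ and $\int G\log G<\infty$. Then*
$$I(G):=N\iint\log\frac1{|1-\zeta\cdot\bar\eta|}\,G(\zeta)G(\eta)\le\int G\log G,$$
*with equality if and only if $G=|J_\tau|$ for a conformal map $\tau$.*

*Proof.* Put $u_\alpha=\int\bar\zeta^\alpha G$. For $0<r<1$, formula (3) gives
$$I_r:=N\iint\log\frac1{|1-r\zeta\cdot\bar\eta|}\,G(\zeta)G(\eta)=\sum_{\alpha\ne0} c_\alpha r^{|\alpha|}|u_\alpha|^2 .$$
The kernels are uniformly bounded below, so $I(G)\le\lim_{r\uparrow1} I_r$ by Fatou's lemma. For $|x|\le1$ we have
$$|1-rx|^2-r|1-x|^2=(1-r)(1-r|x|^2)\ge0,$$
so $I_r\le I(G)-\frac N2\log r$. Hence $I(G)=\sum c_\alpha|u_\alpha|^2$.

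Let $F_k$ have mean zero, with coordinates $u_\alpha$ for $|\alpha|\le k$ and $0$ otherwise. Put $G_k=e^{F_k}/\int e^{F_k}$. Then $E(F_k)\uparrow I(G)$ and $\int F_kG=2E(F_k)$. The last identity gives
$$\int G\log G-E(F_k)=\mathcal J[F_k]+\int G\log\frac G{G_k}.\tag{12}$$
The first term on the right is nonnegative by (a). The second is at least $\int(\sqrt G-\sqrt{G_k})^2$, because $\log t\ge2(1-t^{-1/2})$. Letting $k\to\infty$ proves the inequality. It also shows that $F_k$ converges in $X$ to some $F$ with $E(F)=I(G)$.

If equality holds, both terms on the right of (12) tend to zero. Thus $\log\int e^{F_k}\to E(F)$, and along a subsequence $F_k\to F$ and $G_k\to G$ almost everywhere. Hence $G=e^{F-E(F)}$. Integrating gives $\mathcal J[F]=0$, so (b) and $\int G=1$ yield $G=|J_\tau|$.

Conversely, if $G=|J_\tau|$, then $\log G=L_a-E(L_a)$ by (2) and (9). Therefore
$$\int G\log G=2E(F,L_a)-E(L_a)\le E(F)=I(G),$$
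and equality holds. ∎
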